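\documentclass[11pt,fleqn,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\sect}[1]{\bigskip\refstepcounter{section}\noindent{\bf \thesection. #1}.}
\newcommand{\pf}{\noindent{\bf Proof}. }
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\cal E}}
\newcommand{\ep}{\epsilon}
\newcommand{\g}{\gamma}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{\bf Resultants, Electrostatics and the Irreducibility of
Polynomials Orthogonal on the Unit Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the circular Jacobi polynomials, orthogonal with respect to
$|1-z|^{2a}$, are irreducible over the rationals uniformly in the degree and in
the charge $a$. Among rational charges with a given denominator, every large
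charge gives a sequence in which all the polynomials are irreducible. If the
denominator exceeds $1$, only finitely many polynomials in the whole
two-parameter family are reducible. The proof sums the electrostatic energy of a
factorization over all places of $\Q$, and uses a form of Schur's lemma that
holds at each zero separately.
\end{abstract}

\bigskip
{\bf Running Title}: Irreducibility on the Unit Circle

\sect{Introduction}
Let $a>0$ and let $\mu$ be the probability measure on the unit circle
proportional to $|1-z|^{2a}d\theta$. Its orthonormal polynomials are the
circular Jacobi polynomials \cite{As}, \cite{IW},
\begin{equation}
\phi_n(z)=\sqrt{\frac{n!}{(2a+1)_n}}\,f(z),\qquad
f(z)=\sum_{k=0}^nf_kz^k,\qquad f_k=\frac{(a+1)_k(a)_{n-k}}{k!\,(n-k)!}.
\label{f}
\end{equation}
They are the counterparts on the circle of the ultraspherical polynomials, with
$a=1/2$ corresponding to the Legendre case. Ismail and Witte \cite{IW} found
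their ladder operators, identified their zeros as stationary points of a
logarithmic energy, and carried Schur's lemma on resultants over to the circle.

On the line such formulas served an arithmetic purpose. Schur \cite{Sc}
evaluated discriminants in order to find the Galois groups of Laguerre and
Hermite polynomials. Stieltjes \cite{St} asked in 1890 whether the Legendre
polynomials are irreducible, apart from the obvious factor. This was proved
recently by Deng \cite{De}, and Nguyen-Dang \cite{ND} determined the Galois
groups and treated further Jacobi families. When a family has a parameter, the
usual theorems restrict one of the two variables. For the Laguerre polynomials,
Filaseta and Lam \cite{FL} fix the parameter, Hajir and Wong \cite{HW} fix the
degree, and \cite{DDLN} covers all degrees for a bounded range of parameters. On
the circle, the closest work known to us concerns the single charge $a=1$, where
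$f=1+2z+\dots+(n+1)z^n$. Filaseta conjectured that this polynomial is always
irreducible, and this is proved in \cite{BFLT} for almost all $n$.

Our result lets the degree and the charge vary independently.

\begin{thm}\label{main}
Let $B$ be a positive integer, and let $a$ range over the positive rationals
whose denominator in lowest terms is $B$.

{\rm (i)} There is a number $a_0(B)$ such that, if $a\ge a_0(B)$, then $f$ is
irreducible over $\Q$ for every $n\ge1$.

{\rm (ii)} If $B\ge2$, there are only finitely many pairs $(n,a)$ for which $f$
is reducible over $\Q$.
\end{thm}

Thus the property Stieltjes asked for holds, in every degree, for all large
integer and half-integer charges. For these weights every zero of $\phi_n$ has
degree $n$, and no two of the $\phi_n$ have a zero in common. We do not compute
$a_0(B)$, and the theorem says nothing about the finitely many integer charges
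below $a_0(1)$.

In \S 2 we locate the zeros and prove Schur's lemma at a single zero, and in
\S 3 we study the zeros $p$-adically. In \S 4 we derive two inequalities for a
factorization. The first plays local bounds for a resultant against its size,
which is also the strategy of \cite{De}. The second puts opposite charges on the
zeros of the two factors and uses the positivity of energy at every place, as in
the equidistribution theory of \cite{FR}. Together they settle the case of
bounded $a/n$ in \S 5. The case $a/n\to\infty$ occupies \S 6. There a trace
argument, related to those of Runge \cite{Ru}, Selmer \cite{Se} and \cite{BFLT},
bounds $a$ in terms of $n$, and the rest of the range is closed by linear forms
in logarithms and by a discriminant inequality. Integer charges with $a/n\to0$
are treated in \S 7.

Throughout, $n\ge2$ and $H=2B(n+a)$. The letters $c,C,C_1,C_2$ denote positive
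constants depending only on $B$, unless stated otherwise, and $c,C$ may change
from line to line. We use the prime number theorem, also for a fixed arithmetic
progression, and the estimates of Chebyshev and Mertens.

\sect{The Zeros in the Complex Plane}
Write $f^*(z)=z^nf(1/z)$ and $m=\lfloor n/2\rfloor$. The zeros of $f$ lie in the
open unit disk \cite{Sz}. The moments, the norm and the reflection coefficients
are
\begin{equation}
\mu_{\pm k}=\frac{(-a)_k}{(a+1)_k},\qquad \|f\|^2=f(1)=\frac{(2a+1)_n}{n!},
\qquad r_n=\frac{f_0}{f_n}=\frac a{n+a}.
\label{data}
\end{equation}
Since $f$ is the coefficient of $t^n$ in $(1-zt)^{-a-1}(1-t)^{-a}$, we have
\begin{equation}
f(z)=\sum_{k=0}^n\frac{(a+1)_k(2a+k+1)_{n-k}}{k!\,(n-k)!}(z-1)^k,\qquad
f(-1)=(-1)^n\frac{(a+1)_m}{m!}.
\label{at1}
\end{equation}
Comparing coefficients gives the ladder relations of \cite{IW} in the form
\begin{equation}
(1-z)f^{*\prime}=(1-z)(nf-zf')=a(f^*-f),
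\label{lad}
\end{equation}
and the differential equation
\begin{equation}
f''+Pf'+Qf=0,\qquad P=\frac{1-n-a}{z}-\frac{2a+1}{1-z},\qquad
Q=\frac{n(a+1)}{z(1-z)}.
\label{ode}
\end{equation}
In particular the zeros are simple. We always denote them by $y,y'$, and we put
$x=(1-y)/(1+y)$, so that $\re x=(1-|y|^2)/|1+y|^2>0$. From (\ref{lad}) at $z=y$
and at $z=-1$,
\begin{gather}
y(1-y)f'(y)=-af^*(y),\qquad (1-y)f^{*\prime}(y)=af^*(y),\label{aty}\\
\sum_yx=n\quad(n\ \hbox{even}),\qquad \sum_yx=n+2a\quad(n\ \hbox{odd}).
\label{trace}
\end{gather}

\begin{lem}\label{grow}
Suppose that $|P|\le\Lambda$ and $|Q|\le\Lambda^2$ on the disk $|z-y|\le\rho$.
Then $\sum_{y'\ne y}\log^+(\rho/|y-y'|)\le2\Lambda\rho$. If
$\Lambda\rho\le1/4$, the disk contains no other zero.
\end{lem}
\pf Let $u=f/f'(y)$. Along a ray from $y$, Gronwall's inequality gives
$|u'|+\Lambda|u|\le e^{2\Lambda|z-y|}$. Hence
$|u''|\le\Lambda e^{2\Lambda|z-y|}$ and
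$|u/(z-y)-1|\le e^{2\Lambda\rho}-1$. This gives the second claim, and Jensen's
formula gives the first. \eop

Put $\varrho(y)=\min(|y|,|1-y|)$. The lemma applies whenever
\begin{equation}
\rho\le\varrho(y)/2,\qquad \Lambda=C(n+a)/\varrho(y).
\label{Lam}
\end{equation}

\begin{lem}\label{loc}
{\rm (i)} Every zero satisfies
\[
\frac2{n+a+1}\le1-|y|^2\le\min\Big(\frac2a,\frac{C\log n}n\Big),
\]
and distinct zeros are at least $cH^{-2}$ apart.

{\rm (ii)} Let $a\ge C_1n$, with $C_1$ large enough. Then
$|1+y|\le4\sqrt{n/a}$ and $2/(1-|y|^2)=a+O(n)$. At most one zero is real. The
nonreal zeros satisfy $|1+y|\ge c/\sqrt{an}$, and the sum of $\re x$ over them
is at most $Cn$.
\end{lem}
\pf (i) Let ${\cal P}(\zeta)=(1-|\zeta|^2)/|1-\zeta|^2$. The second relation in
(\ref{aty}) says that $\sum_{y'}(1-y\overline{y'})^{-1}=n-ay/(1-y)$. Its real
part is
\begin{equation}
\frac2{1-|y|^2}=n+a+1-a{\cal P}(y)-\sum_{y'\ne y}{\cal P}(y\overline{y'}),
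\label{image}
\end{equation}
which gives the lower bound. Also $|y|\ge\prod|y'|=r_n$. So $\varrho(y)\ge c/H$,
and the separation follows from (\ref{Lam}).

The Blaschke product $b=f/f^*$ has $|b'(y)|=a/|y(1-y)|$, so the Schwarz--Pick
lemma gives $1-|y|^2\le2/a$. By (\ref{lad}),
\[
zb'=nb-a(1-b)(1+zb)/(1-z).
\]
Put $\Delta=1-|y|$ and $\beta=a/(n|1-y|)\ge1/(2Bn)$. On $|z-y|\le\Delta/2$ we
get $|b|\le|b'|/n+8\beta$. If $M(r)$ is the maximum of $|b|$ on $|z-y|\le r$,
Cauchy's estimate gives $M(r)\le\frac12M(r+2/n)+8\beta$ for $r+2/n\le\Delta/2$.
Suppose $n\Delta\ge C\log n$ with $C$ large. Iteration then gives
$M(\Delta/4)\le17\beta$, so $n\beta\le|b'(y)|\le68\beta/\Delta$. This is a
contradiction.

(ii) The Szeg\H{o} recurrence for $b_k=\phi_k(y)/\phi_k^*(y)$ reads
\[
1-b_k=\frac{(1-r_k)(1-yb_{k-1})}{1+r_kyb_{k-1}},\qquad b_0=1.
\]
Let $t=|1+y|<2$, and suppose $t^2\ge16(1-r_n)$. Then $1-r_k\le t/8$ for
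$k\le n$. If $|1-b_{k-1}|\le t/2$, the denominator has modulus at least $3t/8$,
so $|1-b_k|\le t/3$. Thus $b_n\ne0$, which is false. Hence
$t\le4\sqrt{n/a}$.

The numerator of $P=[-a(1+z)+1-n+(n-2)z]/(z(1-z))$ is $O(\sqrt{an})$ on
$|1+z|\le5\sqrt{n/a}$. So Lemma \ref{grow} applies there with
$\Lambda=C\sqrt{an}$, and the zeros are $c/\sqrt{an}$ apart. They lie within
$2/a$ of the circle, so their arguments are also $c/\sqrt{an}$ apart if $C_1$ is
large. Consequently at most one zero is real, and a nonreal zero has
$|1+y|\ge|y-\bar y|/2\ge c/\sqrt{an}$. Moreover
\[
\sum_{y'\ne y}|y-y'|^{-2}\le Can,\qquad
\sum_{y\ {\rm nonreal}}|1+y|^{-2}\le Can .
\]
The second sum gives the bound for $\re x$. The first gives
$2/(1-|y|^2)=a+O(n)$ through (\ref{image}), because
${\cal P}(y\overline{y'})\le4/(a|y-y'|^2)$. \eop

Schur's lemma on the circle \cite[\S 5]{IW} evaluates a product over all the
zeros. We need a version for one zero. Let
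$\langle u_1,u_2\rangle=\int u_1(z)u_2(1/z)\,d\mu$, a bilinear form.

\begin{lem}\label{schur}
Let $q=f/(z-y)$. Then
\begin{equation}
f^*(y)\langle q,z^{n-1}\rangle=y^{-n}f^*(y)\langle q,z^{-1}\rangle=\|f\|^2,
\qquad |f^*(y)|^2\ge(1-|y|^2)\|f\|^2 .
\label{sch}
\end{equation}
\end{lem}
\pf Put $m_k=\langle q,z^k\rangle$. Then $m_{k-1}-ym_k=\langle f,z^k\rangle$,
which is $0$ for $0\le k<n$ and $\|f\|^2/f_n$ for $k=n$. So
$m_k=y^{n-1-k}m_{n-1}$ for $-1\le k<n$, and
\[
0=y\langle q,f\rangle=y\sum_kf_km_k=f^*(y)m_{n-1}-\|f\|^2 .
\]
For the inequality use $|m_{n-1}|\le\|q\|$ and
$\|q\|^2=\|zq\|^2=\|f\|^2+|y|^2\|q\|^2$. \eop

\sect{The Zeros at a Prime}
For each prime $p$ fix an extension to $\overline{\Q}$ of the valuation $v$,
with $v(p)=1$, and of the absolute value $|\cdot|_p$. Let $F=f/\kappa$,
$\kappa>0$, be the primitive integer multiple of $f$. Since $F(-1)$ is a nonzero
integer, $\kappa\le|f(-1)|$. Also
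\[
f(1)\ge\frac{(2a+1)_{2m}}{(2m)!}=\frac{(a+1/2)_m(a+1)_m}{(1/2)_m\,m!}\ge f(-1)^2,
\]
so $\|F\|\ge1$.

Put $\varrho_p(y)=\min(|y|_p,|1-y|_p)$. Let $\theta_p=1$ if $p>n$ and
$p\nmid B$, and let $\theta_p=|B|_p\,p^{-1/(p-1)}$ otherwise.

\begin{lem}\label{sep}
We have $|y-y'|_p\ge\theta_p\varrho_p(y)$ for $y'\ne y$, and
$|1+y|_p\ge|2|_p\theta_p$.
\end{lem}
\pf Let $r=|B|_p\varrho_p(y)$. On the open disk $|z-y|_p<\varrho_p(y)$ the
functions $P$ and $Q$ are analytic and bounded by $r^{-1}$ and $r^{-2}$.
Differentiation raises such a bound by a factor at most $r^{-1}$. So by
induction $f^{(k)}=P_kf'+Q_kf$ with $|P_k|_p\le r^{1-k}$ and
$|Q_k|_p\le r^{-k}$. For $k\le n$ we have $v(k!)\le(k-1)/(p-1)$, and $v(k!)=0$
if $p>n$. Hence the coefficient of $(z-y)^k$ in $f/f'(y)$ is at most
$(\theta_p\varrho_p(y))^{1-k}$, which proves the first claim. The same argument
applies to $f/f(-1)$ at $z=-1$, since $-f'(-1)/f(-1)$ equals $n$ or $n+a$. \eop

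Let $g\in\Z[z]$ be a factor of $F$, of degree $d$ and with leading coefficient
$\g>0$. We write $y\in g$ when $g(y)=0$. The lemma gives
$v(x)\ge-v(B)-1/(p-1)$ for all $p$, and $v(x)\ge0$ when $\theta_p=1$. It also
bounds $v(g(-1))$ from above. Since $\sum_p\log(1/\theta_p)\le\log n+C$, we find
\begin{equation}
K:=\sum_{y\in g}x\in\frac1{2B}\Z,\qquad 1\le|g(-1)|\le n^{Cd}.
\label{K}
\end{equation}
As $|y|<1$ and $|1+y|\ge1/H$, it follows that
\begin{equation}
\log|\g\,g(0)g(1)|\le3\log\g+d,\qquad \log\g\le Cd\log H.
\label{gam}
\end{equation}

The Newton polygons of (\ref{f}) and (\ref{at1}) have a simple form at large
primes $p\nmid B$.

\smallskip
(a) Let $p>n$ and $v(a+n-u)=e>0$, where $0\le u<n/2$. Then $v(f_k)=0$ for
$u\le k<n-u$, and $v(f_k)=e$ otherwise. So $u$ zeros have $v(y)=e/u$, another
$u+1$ have $v(y)=-e/(u+1)$, and the rest are units. If $p>2n$, then $f(1)$ is a
unit, and the rest also have $v(1-y)=0$.

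(b) Let $p>2n$ and $v(2a+s)=e>0$, where $s$ is odd and $1\le s\le n$. Then $s$
zeros have $v(1-y)=e/s$, and the rest have $v(y)=v(1-y)=0$.
\smallskip

We call these sets of zeros the {\it clusters} at $0$, $\infty$ and $1$, and we
call $e$ their exponent. If a cluster of size $s$ contains $k$ zeros of $g$,
then
\begin{equation}
ke/s=v(g(0)),\quad v(\g),\quad v(g(1)),\qquad\hbox{respectively,}
\label{int}
\end{equation}
so $s$ divides $ke$.

\begin{lem}\label{sig}
Let $\sigma_p(y)=v(F^*(y))-n\min(0,v(y))$. Then
\begin{equation}
0\le\sigma_p(y)\le v(\|F\|^2)-\min_{|k|\le n}v(\mu_k).
\label{sig0}
\end{equation}
In particular $\sigma_p(y)\log p\le2\log H$ if $p\nmid B$, and
$\sigma_p(y)\log p\le\log H+Cn$ if $p\mid B$. If $p>2n$ and $p\nmid B$, then
$\sigma_p(y)\le e$ for $y$ in a cluster of exponent $e$, and $\sigma_p(y)=0$ for
all other zeros.
\end{lem}
\pf By Gauss's lemma $F/(z-y)$ has integral coefficients. So (\ref{sig0})
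follows from (\ref{sch}), using $z^{n-1}$ if $v(y)\ge0$ and $z^{-1}$ otherwise.

If $\xi$ is a $p$-integral rational, then
$0\le v((\xi)_k/k!)\le\max_{i<k}v(\xi+i)$. For $p\nmid B$ this shows that
$v(\kappa)\ge0$, and that $v(f(1))$ and $-v(\mu_k)$ are at most $\log H/\log p$.
For $p\mid B$ we have $v(\mu_k)=0$, $v(f(1))\le\log H/\log p$ and
$v(\kappa)\ge-v(n!B^n)$.

Now let $p>2n$, $p\nmid B$. Then $p$ divides at most one of the numbers $2a+i$,
$1\le i\le2n$, say to the power $e$. If it divides none, the right side of
(\ref{sig0}) is at most $0$. The same holds if $i$ is odd and $i>n$. If
$i=2j\le n$, then $v(f(1))=e$ and $v(\mu_k)\ge-e$. Also $v(\kappa)\ge e$,
because $(a+1)_m$ divides every numerator in (\ref{f}). So the right side is
again at most $0$. The remaining cases are (a) and (b), where it is at most $e$.
In these cases a zero outside the clusters has $y$, $1-y$ and $a$ units, and is
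a simple zero of $F$ modulo $p$ by Lemma \ref{sep}. So $F^*(y)$ is a unit, by
(\ref{aty}). \eop

\sect{Resultants and Energy}
Suppose that $F=gh$ in $\Z[z]$, where $1\le d=\deg g\le n/2$. Put $d'=n-d$ and
$\delta=d/n$. We write $R$ for the resultant and $D$ for the discriminant. With
\[
[y,y']=v(y-y')-\min(0,v(y))-\min(0,v(y'))\ge0,
\]
we have
\begin{equation}
v(R(g,h))=\sum_{y\in g,\ y'\in h}[y,y'],\qquad
v(D(g))=\sum_{y\ne y'\in g}[y,y'].
\label{chord}
\end{equation}

\begin{lem}
Let $\Sigma=\sum_p\sum_{y\in g}\sigma_p(y)\log p$. Then
\begin{gather}
n\log\g\le\Sigma+\tfrac12d\log H,\label{key}\\
v(R(g,h))\le d\,v(a)+v(\g)+\sum_{y\in g}\sigma_p(y)\qquad(p\nmid B).\label{res}
\end{gather}
\end{lem}
\pf The integer $R(g,F^*)=\g^n\prod_{y\in g}F^*(y)$ has modulus $e^\Sigma$. By
(\ref{sch}), Lemma \ref{loc} and $\|F\|\ge1$, we have $|F^*(y)|^2\ge1/H$. This
proves (\ref{key}). Next, $R(g,h)$ divides $R(g,F')=R(g,g')R(g,h)$, and
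(\ref{aty}) gives $g(0)g(1)R(g,F')=\pm a^d\g R(g,F^*)$. \eop

Place the charge $\ep_y=1/d$ at each zero of $g$, and $\ep_y=-1/d'$ at each zero
of $h$. The total charge is $0$. The energy at a place $w$ of $\Q$ is
\[
\E_w=-\sum_{y\ne y'}\ep_y\ep_{y'}\log|y-y'|_w .
\]
The discriminants and the resultant of the monic multiples of $g$ and $h$ are
nonzero rationals, so the product formula gives
\begin{equation}
\E_\infty+\sum_p\E_p=0 .
\label{prod}
\end{equation}
Let $N_u=B(a+n-u)$, an integer prime to $B$. For $1\le u<n/2$ and a prime $p>n$
with $p^e\|N_u$, $e\ge1$, let $\ep^0$ and $\ep^\infty$ be the total charges of
the two clusters in (a). Put
\[
\Gamma_p=\Big(\frac{(\ep^0)^2}{u}+\frac{(\ep^\infty)^2}{u+1}\Big)e\log p .
\]
Put $\Gamma_p=0$ for all other primes, and $\Gamma=\sum_p\Gamma_p$.

\begin{thm}\label{energy}
At every prime,
\begin{gather}
\E_p\ge\Gamma_p-\sum_y\ep_y^2\log^+\frac1{\theta_p\varrho_p(y)},\label{E1}\\
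\E_p\ge-\frac{2}{dd'}\,v(R(g,h))\log p .\label{E2}
\end{gather}
Moreover
\begin{equation}
\Gamma\le\frac{C\log H}{d}.
\label{E3}
\end{equation}
\end{thm}
\pf Put $k(y,y')=|y-y'|_p$ for $y\ne y'$, and $k(y,y)=\theta_p\varrho_p(y)$. By
Lemma \ref{sep}, $k(y,y')<t$ is an equivalence relation on the zeros with
$k(y,y)<t$, and it involves no other zeros. Since the total charge is $0$,
\[
-\sum_{y,y'}\ep_y\ep_{y'}\log k(y,y')
=\int_0^\infty\sum_{\rm classes}(\hbox{charge of the class})^2\,\frac{dt}t .
\]
In case (a) the cluster at $0$ is a class for $p^{-e/u}<t\le1$. The complement
of the cluster at $\infty$ is a class for $1<t\le p^{e/(u+1)}$. So the integral
is at least $\Gamma_p$, which proves (\ref{E1}). The identity
\[
\frac{\E_p}{\log p}=\sum_{y\ne y'}\ep_y\ep_{y'}[y,y']-2\sum_y\ep_y^2\min(0,v(y))
\]
and (\ref{chord}) prove (\ref{E2}).

At the infinite place, spread each charge uniformly over a circle of radius
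$cH^{-2}$ about its zero, with $c$ so small that the disks are disjoint. This
leaves the mutual energies unchanged. A signed measure of total mass $0$ has
nonnegative energy \cite[Lemma I.1.8]{ST}, so $\E_\infty\ge-C(\log H)/d$. Finally
\begin{equation}
\sum_p\sum_{y\in g}\log^+\frac1{\varrho_p(y)}\le\log|g(0)g(1)|,
\label{diag}
\end{equation}
and likewise for $h$. By (\ref{gam}), the subtracted terms in (\ref{E1}) sum
over $p$ to at most $C(\log H)/d$. Now (\ref{prod}) gives (\ref{E3}). \eop

If a cluster of size $s$ contains $k$ zeros of $g$, its charge $\ep$ satisfies
\begin{equation}
|\ep|=\frac{ns}{dd'}\Big|\frac ks-\delta\Big|
\ge\frac s{n\delta}\Big|\frac ks-\delta\Big| .
\label{charge}
\end{equation}

\begin{lem}\label{imb}
If $p>n$ and $p^e\|N_u$, with $e\ge1$ and $1\le u<n/2$, then
$\Gamma_p\ge u(\log p)/(2n^2e)$.
\end{lem}
\pf By (\ref{int}), the fractions $k/s$ for the two clusters lie in $e^{-1}\Z$.
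If they are unequal, one of them differs from $\delta$ by at least
$1/(2e)\ge\delta/e$. If they are equal, they are both $0$ or both $1$, because
$u$ and $u+1$ are coprime, and they differ from $\delta$ by at least $\delta$.
In either case one cluster has $|\ep|\ge u/(ne)$. \eop

Suppose from now on that Theorem \ref{main} is false for some $B$. Then there is
a sequence of reducible polynomials with $n+a\to\infty$, and with $a\to\infty$
if $B=1$. We may assume that $a/n\to\tau\in[0,\infty]$. The symbol $o$ refers to
this sequence, and we pass to subsequences freely. The next three sections
exclude every value of $\tau$.

\sect{Charges Comparable with the Degree}
In this section constants may also depend on $\tau$.

\begin{thm}\label{bounded}
The case $\tau<\infty$ is impossible if $B\ge2$ or $\tau>0$.
\end{thm}
\pf Here $n\to\infty$ and $H\le Cn$. Fix $\eta\in(0,1/2)$, with $\eta<\tau$ if
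$B=1$. For $\eta n/2\le u\le\eta n$ and large $n$ we have $n<N_u\le H$. At least
$cn/\log n$ of these $N_u$ are prime. So $\Gamma\ge c$ by Lemma \ref{imb}, and
$d\le C\log n$ by (\ref{E3}). By Lemma \ref{sig} only primes $p\le H$ contribute
to $\Sigma$, and $\Sigma\le Cdn$. Hence (\ref{key}) gives
\begin{equation}
\log\g\le Cd .
\label{gd}
\end{equation}

We now estimate the terms of (\ref{prod}) more carefully. For $p\le n/d$,
$p\nmid B$, use (\ref{E2}), (\ref{res}) and Lemma \ref{sig}. These primes
contribute at least
\[
-\frac C{dn}\big(d\log H+\log\g+d\,\pi(n/d)\log H\big)\ge-\frac Cd-o(1).
\]
For the other primes use (\ref{E1}). Over these,
$\sum\log(1/\theta_p)\le\log d+C$. By (\ref{diag}), (\ref{gam}) and (\ref{gd})
they contribute at least $\Gamma-C(\log2d)/d-o(1)$.

At the infinite place spread the charge at $y$ over a circle of radius $\rho_y$.
Take $\rho_y=\varrho(y)/(2d)$ for $y\in g$, and $\rho_y=n^{-3}$ for $y\in h$.
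The mutual energy of two unit circles of charge is at most $-\log|y-y'|$. For
$y\in g$ and $y'\in h$ it is at least
$-\log\max(|y-y'|,\rho_y)-C/n$, since the zeros are $cn^{-2}$ apart. Positivity
of energy therefore gives
\[
0\le\E_\infty+\sum_y\ep_y^2\log\frac1{\rho_y}
+\frac2{dd'}\sum_{y\in g}\sum_{y'\in h}\log^+\frac{\rho_y}{|y-y'|}+\frac Cn .
\]
By Lemma \ref{grow} and (\ref{Lam}), each inner sum is at most $Cn/d$. Also
\[
\prod_{y\in g}2\varrho(y)\ge\prod_{y\in g}|y(1-y)|\ge\g^{-2}.
\]
So $\E_\infty\ge-C(\log2d)/d-o(1)$.

Altogether $c\le\Gamma\le C(\log2d)/d+o(1)$. Thus $d$ is bounded, and so is $\g$
by (\ref{gd}). But the integer $|g(0)|=\g\prod_{y\in g}|y|$ is smaller than
$\g$, so Lemma \ref{loc} gives
\begin{equation}
\frac1\g\le1-\prod_{y\in g}|y|\le\frac{Cd\log n}n .
\label{liou}
\end{equation}
This is impossible for large $n$. \eop

\sect{Large Charges}
In this section $\tau=\infty$, so Lemma \ref{loc}(ii) applies.

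\begin{lem}\label{runge}
If $a\ge C_1n$ and $f$ is reducible, then $a\le(Cn)^{4n}$.
\end{lem}
\pf Let $K$ be the trace (\ref{K}) of a proper factor without real zeros. Such a
factor exists, since $f$ has at most one real zero. Then $0<K\le Cn$, and $K<n$
if $n$ is even, by (\ref{trace}). The monic polynomial with the roots $x$ is
\[
X(t;a)=(1+t)^nf\Big(\frac{1-t}{1+t}\Big)\Big/f(-1).
\]
As $(a+1)_m$ divides every numerator in (\ref{f}), we have
$n!\,X\in\Z[a,t]$, of degree at most $n$ in $a$. Let $s$ be the largest odd
integer not exceeding $n$. By (\ref{at1}) and (\ref{trace}),
$X(t;-s/2)=t^s(t-n)^{n-s}$. With $M=B(2a+s)$ it follows that
\[
n!\,(2B)^n\big(X(t;a)-t^s(t-n)^{n-s}\big)\in M\Z[t].
\]
Fix $p$ and put $e=v(M)-v(n!(2B)^n)$.

Let $n$ be odd. If $e>0$, every root has $v(x)\ge e/n$, so $e\le n\,v(K)$. Hence
$M$ divides $n!(2B)^n(2BK)^n$.

Let $n$ be even. If $e>n\,v(n)$, the Newton polygon of $X$ shows that all roots
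but one have $v(x)\ge e/n$. The trace of our factor, or the trace $n-K$ of its
cofactor, then has valuation at least $e/n$. Hence $M$ divides
$n!(2B)^n\big(n\cdot2BK\cdot2B(n-K)\big)^n$.

In both cases $M$ divides a positive integer that is at most $(Cn)^{4n}$. \eop

Therefore $n\to\infty$ along our sequence, and the exponent of any cluster is at
most $E:=\log H/\log n\le Cn$.

\begin{lem}\label{medium}
For large $n$ in the sequence, $\log a>n^{1/4}$.
\end{lem}
\pf Suppose not, so that $E\le n^{1/4}$. Consider the $J\sim n/12$ integers
$u\in[n/4,n/3]$. We have $\prod N_u\ge a^J$, and
$\sum_uv(N_u)\le v(J!)+\log H/\log p$ for every $p$. So the part of $\prod N_u$
composed of primes $p>n$ has logarithm at least
\[
J\log a-J\log n-\pi(n)\log H\ge cn\log(a/n).
\]
Lemma \ref{imb} gives $\Gamma\ge cE^{-2}\log(a/n)$. By (\ref{E3}),
$d\le CE^2\log n$, and so $dE=o(n)$.

Since $|g(-1)|\ge1$ and $|1+y|\le4\sqrt{n/a}$, we have
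$\log\g\ge\frac12d\log(a/16n)$. The primes $p\le2n$ contribute at most
$2d\,\pi(2n)\log H+Cdn=o(n\log\g)$ to $\Sigma$. At a larger prime, a cluster
containing $k\ge1$ zeros of $g$ has size $s\le ke\le dE$, and it contributes at
most $s\cdot(ke/s)\log p$. By (\ref{int}) these contributions total at most
$dE\log|\g g(0)g(1)|=o(n\log\g)$. This contradicts (\ref{key}). \eop

We need the following case of the theorem of Baker and W\"ustholz \cite{BW}. Let
$\xi_1,\xi_2,\xi_3$ be positive rationals, where the numerator and denominator
of $\xi_i$ are at most $A_i$ and $A_i\ge3$. Let $b_i$ be integers with
$|b_i|\le n$, and suppose $\xi=\prod\xi_i^{b_i}\ne1$. Then
\begin{equation}
\log|\xi-1|\ge-C\log A_1\log A_2\log A_3\log n .
\label{baker}
\end{equation}

\begin{lem}\label{small}
We have $d\le C(\log n)^4$.
\end{lem}
\pf Call $k\ge1$ good if $k\delta$ is at distance at least $\delta/2$ from $\Z$.
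Of two consecutive integers at least one is good. Let $U$ be the set of
$u=kq\in[n/4,n/3]$ with $q$ prime, $k$ good and $k\le k_0$. For a suitable
absolute constant $k_0$ and large $n$, we have $|U|\ge4\pi(n)$.

Following Erd\H{o}s (see \cite{ES}), delete for each prime $p\le n$ one
$u\in U$ at which $v(N_u)$ is largest. Let $s_u$ be the part of $N_u$ composed
of primes $p\le n$. The product of the remaining $s_u$ divides $n!$. So at least
$2\pi(n)$ of the remaining $u$ have $\log s_u\le2(\log n)^2$. For these write
\[
N_u=s_ut_uz_u^q,
\]
where $t_u$ collects the powers $p^e\|N_u$ with $p>n$ and $q\nmid e$. By Lemma
\ref{runge}, $\log z_u\le(\log H)/q\le C\log n$.

For two different such $u,u'$ we have $0<|N_u/N_{u'}-1|\le n/a$. Thus
(\ref{baker}) gives
\[
\log(a/n)\le C(\log n)^3\log\max(3,s_ut_u,s_{u'}t_{u'}).
\]
As $\log a>n^{1/4}$, all but one of these $u$ have
$\log t_u\ge c\log a/(\log n)^3$.

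Let $p^e\|t_u$, $e\ge1$. By (\ref{int}), the number of zeros of $g$ in the
cluster at $0$ is divisible by $q$. The fraction of this cluster that belongs to
$g$ therefore lies in $k^{-1}\Z$, and (\ref{charge}) gives
$|\ep^0|\ge1/(8k_0)$. Summing over $p$ and $u$, we get
$\Gamma\ge c\log a/(\log n)^4$. Now apply (\ref{E3}). \eop

The exponents may still be as large as $Cn$, so a factor of small degree may
meet large clusters. What it cannot do is meet both clusters in (a) at the same
prime. We show that this is incompatible with the size of its discriminant.

\begin{thm}\label{large}
The case $\tau=\infty$ is impossible.
\end{thm}
\pf Put $\ell=2\lceil d/2\rceil$, and note that $d^2\log n=o(\log a)$. The
factor $g$ has a real zero exactly when $d$ is odd, and such a zero has
$1/H\le|1+y|\le2/a$. Lemma \ref{loc}(ii) and (\ref{K}) therefore give
\[
\log\g=\big(\tfrac12\ell+o(1)\big)\log a .
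\]
Since $|y-y'|\le8\sqrt{n/a}$, we also have
\[
\frac{\log|D(g)|}{\log a}\le(d-1)\ell-\tfrac12d(d-1)+o(1)
\le\tfrac12\ell(\ell-1)+o(1).
\]

Consider the clusters that contain a zero of $g$, at primes $p>C_2n$, where
$C_2\ge2$ is a large constant. For such a cluster let $s$ be its size, $k$ the
number of zeros of $g$ in it, and $\omega=e\log p/\log a$ its weight. Discard
the clusters at $0$ and $\infty$ with $u<n^{2/3}$. Write $\sum_1$ for a sum over
the clusters at $1$, $\sum_2$ for a sum over the remaining clusters at $0$ and
$\infty$, and $\sum=\sum_1+\sum_2$.

By Lemma \ref{sig}, the primes $p\le C_2n$ and the discarded clusters contribute
$o(dn\log a)$ to $\Sigma$. So (\ref{key}) gives
\begin{equation}
\frac1n\sum k\omega\ge\frac\ell2\,(1-o(1)).
\label{L1}
\end{equation}
Next, $\log|g(0)|$ and $\log|g(1)|$ are at most $\log\g+d$, and two zeros in one
cluster have $[y,y']\ge e/s$. Hence (\ref{int}) and (\ref{chord}) give
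\begin{equation}
\begin{split}
&\sum\nolimits_1\frac{k\omega}s\le\frac\ell2+o(1),\qquad
\sum\nolimits_2\frac{k\omega}s\le\ell+o(1),\\
&\sum\frac{k(k-1)\omega}s\le\frac{\ell(\ell-1)}2+o(1).
\end{split}
\label{L2}
\end{equation}

For each odd $s\le n$, the clusters at $1$ of size $s$ have total weight at most
$\log H/\log a=1+o(1)$. The same holds for the clusters at $0$ and $\infty$ that
belong to a given $u$, {\it taken together}. Indeed, suppose $g$ had $k$ and
$k'$ zeros in the two clusters at one prime, with $kk'>0$. Then $u(u+1)$ would
divide $kk'e$, and $n^{4/3}\le d^2E$, contrary to Lemma \ref{small}. So for a
continuous function $\chi\ge0$ on $[0,1]$,
\begin{equation}
\begin{split}
\frac1n\sum\nolimits_1\omega\,\chi(s/n)&\le\frac12\int_0^1\chi(t)\,dt+o(1),\\
\frac1n\sum\nolimits_2\omega\,\chi(s/n)&\le\int_0^{1/2}\chi(t)\,dt+o(1).
\end{split}
\label{L3}
\end{equation}
Taking $\chi(t)=t$ gives $\sum s\omega\le(\frac38+o(1))n^2$. By (\ref{L2}),
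$\sum k^2\omega/s\le\frac12\ell(\ell+2)+o(1)$. The Cauchy--Schwarz inequality
and (\ref{L1}) now give
\[
\frac{\ell^2}4\le\Big(\frac3{16}+o(1)\Big)\ell(\ell+2),
\]
and therefore $\ell\le6$.

We may assume that $d$ is constant. Let $k_1$ and $k_2$ be upper bounds for $k$
in $\sum_1$ and $\sum_2$. Take $\beta,\nu_1,\nu_2\ge0$, and put
$t_{ji}=\nu_j+2\beta(i-1)$. For a cluster in $\sum_j$,
\[
k\le\frac ns\big(\nu_jk+\beta k(k-1)\big)
+\sum_{i=1}^{k_j}\Big(1-\frac{t_{ji}n}s\Big)^+ .
\]
Multiply by $\omega/n$, sum, and use (\ref{L1})--(\ref{L3}). In the limit
\begin{equation}
\frac\ell2\le\beta\,\frac{\ell(\ell-1)}2+\nu_1\frac\ell2+\nu_2\ell
+\frac12\sum_{i=1}^{k_1}\psi(t_{1i})+\frac12\sum_{i=1}^{k_2}\psi(2t_{2i}),
\label{dual}
\end{equation}
where $\psi(t)=1-t+t\log t$ for $0<t\le1$, and $\psi(t)=0$ for $t>1$.

It remains to bound $k_1$ and $k_2$. If $d$ is even, then $g$ has no real zero,
so $2BK$ is a positive integer of size $O(n)$. In the clusters at $1,0,\infty$
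we have $x\equiv0,1,-1$ respectively. Thus if $C_2$ is large, no cluster at $1$
or $\infty$ contains all the zeros of $g$, and a cluster at $0$ can do so only
when $K=d$. So we may take $(k_1,k_2)=(6,6)$ for $\ell=6$ and $(3,4)$ for
$\ell=4$. For $\ell=2$ we may take $(1,1)$, unless $d=K=2$.

Suppose $d=K=2$. Then $\re x=1$, and Lemma \ref{loc}(ii) gives
\[
x\bar x=|1+x|^2-3=\frac4{1-|y|^2}-3=2a+O(n).
\]
By Lemma \ref{sep}, $12B^2x\bar x$ is an integer. If $g$ meets a cluster at $1$
of size $s$, the corresponding prime divides $12B^2(x\bar x-2a-s)$. This integer
is $O(n)$, so it vanishes if $C_2$ is large. Hence only one value of $s$ occurs.
Discarding it does not affect (\ref{L1}), so we may take $(k_1,k_2)=(0,2)$.

The following choices violate (\ref{dual}) in all four cases.
\[
\begin{array}{c|cc|ccc|c}
\ell&k_1&k_2&\beta&\nu_1&\nu_2&\hbox{right side of (\ref{dual})}\\ \hline
6&6&6&1/16&1/16&1/16&<2.96\\
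4&3&4&0.08&0.14&0.04&<1.98\\
2&1&1&0&0.1&0.1&<0.88\\
2&0&2&0.1&0&0.1&<0.59
\end{array}
\]
This proves the theorem. \eop

Theorems \ref{bounded} and \ref{large} complete the proof of Theorem \ref{main}
for $B\ge2$.

\sect{Integer Charges}
There remains the case $B=1$, with $a\to\infty$ and $n/a\to\infty$. Now
$f\in\Z[z]$ and $f(1)=\binom{n+2a}{2a}$. There may be no clusters of type (a),
and we use instead the wild ramification at the primes dividing
$(n+1)\cdots(n+2a)$.

\begin{lem}\label{wild}
Let $p>4a$ and $p^e\|N$, where $e\ge1$ and $n<N\le n+2a$. Then $p\nmid\kappa$,
and
\[
v(R(g,h))\le\sum_{t=1}^e\min\Big(d,\frac{2N}{p^t}\Big)+\frac{2d}{p-1}
+6a\,v(\g g(0)).
\]
\end{lem}
\pf The coefficient $f_k=\binom{k+a}a\binom{n-k+a-1}{a-1}$ is a $p$-integral
polynomial in $k$ of degree $2a-1$. It vanishes for $-a\le k\le-1$ and for
$n<k<n+a$. With $s=\min(a,N-n-1)$ we therefore have
$z^sf=\sum_{k=0}^{N-1}f_{k-s}z^k$. Since $f_{k+N}\equiv f_k$ modulo $p^e$,
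\begin{equation}
z^s(1-z)^{2a}f(z)\equiv S(z)(1-z^N)\pmod{p^e},
\label{cong}
\end{equation}
where $S=(1-z)^{2a}\sum_{k\ge0}f_{k-s}z^k$ is a polynomial of degree less than
$2a$. Here $S(1)=\pm\binom{2a-1}a$ is a unit, so $p\nmid\kappa$. We estimate
(\ref{chord}) one residue class at a time.

By (\ref{cong}), at most $3a$ zeros reduce to $0$, and at most $3a$ reduce to
$\infty$. Each of them has $|v(y)|\ge1/(3a)>1/(p-1)$, so $[y,y']\le2|v(y)|$ by
Lemma \ref{sep}. These two classes contribute at most $6a\,v(\g g(0))$.

A unit class containing no $N$-th root of unity holds fewer than $p$ zeros. By
(\ref{ode}) modulo $p$, the multiplicity $k$ of such a class satisfies
$k(k-1)\equiv0$. So the class holds at most one zero and contributes nothing.

Each of the remaining $N/p^e$ classes contains a root of unity $\zeta$ of order
prime to $p$, with $\zeta^N=1$. Let $r<2a$ be the number of zeros of $S$ in this
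class. As $\Q_p(\zeta)$ is unramified, they satisfy $v(z-\zeta)\ge1/(2a)$. Thus,
in powers of $z-\zeta$, the Newton polygon of the right side of (\ref{cong}) has
the vertices $(r+p^k,e-k)$ for $0\le k\le e$. The left side has the same
vertices for $k\ge1$, and its coefficients of index less than $r+p$ have
valuation at least $e$.

If $\zeta=1$, then $r=0$ and $v(f(1))=e$, so one further segment of height $1$
completes the polygon. Let $\zeta\ne1$. By Lemma \ref{sep}, at most one zero has
$v(y-\zeta)>1/(p-1)$. The segment ending at $(r+p,e-1)$ has length at most
$r+p<2(p-1)$ and integer height, so its height is $1$ and its length is at least
$p-1$. The zeros left over number at most $r+1\le2a$. They have
$v(y-\zeta)>1/(p-1)$, so there is at most one.

The zeros in the class thus form sets $O_0,O_1,\dots,O_e$, where $|O_0|\le1$ and
each $O_k$ with $k\ge1$ comes from a segment of height $1$. Such a segment gives
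an irreducible factor over $\Q_p(\zeta)$, so each $O_k$ lies entirely in $g$ or
entirely in $h$. If $y\in O_k$, $y'\in O_{k'}$ and $k<k'$, then
$[y,y']=1/|O_{k'}|$.

Consider first the pairs in which the zero of $g$ has the lower index. A zero of
$g$ in $O_k$ contributes at most $e-k$. Over all classes, the number of zeros
with index at most $e-t$ is at most $2N/p^t$. So these pairs contribute at most
$\sum_t\min(d,2N/p^t)$. In the other pairs, a set $O_{k'}$ in $g$ contributes at
most $|O_0\cup\dots\cup O_{k'-1}|\le2|O_{k'}|/(p-1)$. \eop

\begin{thm}
The case $B=1$, $\tau=0$ is impossible.
\end{thm}
\pf Put $L=a\log(n/a)$. Then $\log f(1)=2L+o(L)$, and both $\log H$ and
$\pi(4a)\log H$ are $o(L)$. Since $\kappa$ divides $f(1)$, Lemma \ref{wild}
shows that it has no prime factor above $4a$. Hence $\log\kappa=o(L)$ and
$\log\|F\|=L+o(L)$.

For $p>4a$ the moments $\mu_k=\pm\binom{2a}{a+k}/\binom{2a}a$ are $p$-integral,
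so $\sigma_p(y)\le v(f(1))$ by (\ref{sig0}). With Lemma \ref{sig} for the
smaller primes, (\ref{key}) gives
\[
Y\log\g\le3L,\qquad Y:=n/d .
\]
The inequality (\ref{liou}) holds for every factor, so $\g\ge cY/\log n$. If $Y$
were at least a fixed multiple of $L$, then $\g$ would tend to infinity,
contradicting $Y\log\g\le3L$. Hence $Y=o(L)$.

Hadamard's inequality gives $|D(g)|\le\g^{2d-2}d^d$. By (\ref{aty}), (\ref{sch})
and Lemma \ref{loc}, $|F'(y)|\ge\|F\|/(2\sqrt H)$. Therefore
\begin{equation}
|R(g,h)|=\frac{\g^{n-1}\prod_{y\in g}|F'(y)|}{\g|D(g)|}
\ge\g^{n-2d}\Big(\frac{\|F\|}{2d\sqrt H}\Big)^d\ge e^{d(L-o(L))}.
\label{low}
\end{equation}

We now bound $\log|R(g,h)|$ prime by prime. By (\ref{res}), the primes $p\le4a$
and the primes not dividing $f(1)$ contribute $o(dL)$. Lemma \ref{wild} applies
to all the others. Its last two terms contribute
$O(d\log n+a\log\g)=o(dL)$. Its first term is a sum over prime powers $p^t$
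dividing $f(1)$. Those with $p^t\le\sqrt{YL}$ contribute $O(d\sqrt{YL})=o(dL)$,
by Chebyshev's estimate. The rest have $2N/p^t\le3d\sqrt{Y/L}=o(d)$, and they
contribute $o(d\log f(1))=o(dL)$. So $\log|R(g,h)|=o(dL)$, contrary to
(\ref{low}). \eop

This completes the proof of Theorem \ref{main}.

\medskip
\noindent{\bf Remark.}
The argument depends on the zeros lying strictly inside the circle. This gives
(\ref{liou}), which excludes a fixed algebraic number as a zero in high degree.
It also gives $\re x>0$, which makes the trace in Lemma \ref{runge} nonzero and,
with Lemma \ref{loc}, bounded independently of $a$. We do not know substitutes
for these facts that would prove the analogue of Theorem \ref{main} for the
ultraspherical or Laguerre polynomials with positive parameter.

\end{document}
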